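\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\title{Voronin denseness and universality\\ without Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Voronin's denseness theorem, and a scaled universality theorem at the abscissa of absolute convergence, for every Dirichlet series that has a pole at $s=1$ and coefficients bounded in mean square. Under the Ramanujan bound on average, we also show that the Linnik--Ibragimov conjecture holds on a generic compact set exactly when the abscissa of uniform convergence is $1$. Nothing is assumed about the multiplicative structure of the coefficients.
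\end{abstract}

\section{Introduction and main results}

Extending a theorem of Bohr and Courant \cite{BC}, Voronin \cite{V72} showed that the curve
\[
 t\mapsto\bigl(\zeta(\sigma+it),\zeta'(\sigma+it),\dots,\zeta^{(m)}(\sigma+it)\bigr)
\]
is dense in $\C^{m+1}$ for $\frac12<\sigma\le1$. This led him to the functional independence of $\zeta$ and to the universality theorem \cite{V75}. Andersson \cite{A1} found a form of universality that survives on the line $\Re(s)=1$: the functions $\zeta(1+it+\delta s)+C$ approximate any given analytic function when $\delta$ is small and $C$ is large.

Linnik and Ibragimov conjectured that universality is shared by all Dirichlet series that continue, with natural growth, beyond their half-plane of absolute convergence (see \cite[\S1.6]{St}). The published results that we know of rest on a structure that makes the problem linear. Either the series is built from Euler products whose prime coefficients are under control \cite{St,A2}, or its frequencies are linearly independent \cite{Ba,BaK}; see the survey \cite{Ma}. For arbitrary coefficients, the closest results are Ostrowski's theorem excluding algebraic differential equations \cite{Os}, and the theorem of Brevig and Kouroupis \cite{BK} that omitting two values in a half-plane forces uniform convergence.

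Here we treat series
\[
 F(s)=\sum_{n=1}^\infty a(n)n^{-s}
\]
with no such structure. For instance, $a(n)$ may vanish at every prime. Our first two theorems assume that
\begin{equation}\label{P}
 \sum_{n\le x}|a(n)|^2\ll x,\qquad \lim_{\sigma\to1+}(\sigma-1)F(\sigma)=c\ne0.
\end{equation}
The second condition holds if $a(n)$ has mean value $c$. Thus \eqref{P} holds for $\sum_{n\in A}n^{-s}$ whenever $A$ is a set of integers of positive density. The third theorem needs only
\begin{equation}\label{R}
 \sum_{n\le x}|a(n)|^2\ll_\varepsilon x^{1+\varepsilon}\qquad(\varepsilon>0).
\end{equation}

Call $F$ \emph{continuable} if it extends meromorphically to a half-plane $\Re(s)>\alpha_0$, where $\frac12\le\alpha_0<1$, with finitely many poles and with polynomial growth as $|t|\to\infty$. We then let $\sigma_F$ be the least number $\ge\alpha_0$ such that $F$ has bounded mean square, away from its poles, on every line $\Re(s)=\sigma>\sigma_F$. Lemma \ref{transfer} shows that \eqref{R} implies $\sigma_F<1$. A statement holds \emph{for a positive proportion of $t$} if the set of such $t$ in $[0,T]$ has measure $\gg T$ for all large $T$.

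\begin{thm}\label{T1}
Assume \eqref{P}, and let $w_0,\dots,w_m\in\C$ and $\varepsilon>0$. For every $\sigma>1$ sufficiently close to $1$,
\[
 \max_{0\le j\le m}\bigl|F^{(j)}(\sigma+it)-w_j\bigr|<\varepsilon
\]
for a positive proportion of $t$. If $F$ is continuable, the same is true for every $\sigma$ with $\sigma_F<\sigma\le1$.
\end{thm}

The same series are universal, after scaling, inside the half-plane of absolute convergence.

\begin{thm}\label{T2}
Assume \eqref{P}. Let $K\subset\C$ be compact with connected complement, let $f$ be continuous on $K$ and analytic in its interior, and let $\varepsilon>0$. For every sufficiently small $\delta>0$ there is a point $s_\delta=1+O(\delta)$ such that $s_\delta+\delta K$ lies in $\Re(s)>1$ and
\[
 \max_{s\in K}\bigl|F(s_\delta+it+\delta s)-F(s_\delta+\delta s)-f(s)\bigr|<\varepsilon
\]
for a positive proportion of $t$.
\end{thm}

The unshifted function takes the place of Andersson's constant. Universality theorems for differences of special zeta-functions appear in \cite[Corollary 2]{A2} and \cite{AS}.

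In the last theorem there is no scaling and nothing is subtracted. A property holds for a \emph{generic} compact subset of an open set if it holds outside a meagre family in the Hausdorff metric. Generic compact sets are Cantor sets.

\begin{thm}\label{T3}
Let $F$ be continuable and satisfy \eqref{R}, and suppose that its abscissa of uniform convergence is $1$. Then a generic compact subset $K$ of the strip $\sigma_F<\Re(s)<1$ has the following property. For all $m\ge0$, all continuous functions $f_0,\dots,f_m$ on $K$ and all $\varepsilon>0$,
\begin{equation}\label{approx}
 \max_{0\le j\le m}\,\max_{s\in K}\bigl|F^{(j)}(s+it)-f_j(s)\bigr|<\varepsilon
\end{equation}
for a positive proportion of $t$. The same holds for $K=\{\sigma\}$, for all $\sigma\in(\sigma_F,1)$ outside a meagre set. For $m=0$ it holds for every finite subset $K$ of the strip whose points have distinct real parts.
\end{thm}

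The hypothesis on the abscissa is necessary, since otherwise $F$ is bounded on some half-plane $\Re(s)>1-\eta$. It is satisfied if $F$ has a pole on $\Re(s)=1$, or if $\sum_p|a(p)|p^{-\sigma}$ diverges for all $\sigma<1$. For multiplicative coefficients it just says that the abscissa of absolute convergence is $1$, by \cite{BH}. As an example, the theorem applies to $\sum d(n)d(n+1)n^{-s}$, which is continuable by the classical asymptotic formula for the additive divisor problem.

\begin{cor}
Under the hypotheses of Theorem \ref{T1} or Theorem \ref{T3}, the function $F$ is functionally independent. That is, if $\Phi_0,\dots,\Phi_N$ are continuous on $\C^{m+1}$ and $\sum_ks^k\Phi_k(F(s),\dots,F^{(m)}(s))=0$ wherever $F$ is analytic, then every $\Phi_k$ is identically zero.
\end{cor}

Indeed, suppose that $\Phi_N\not\equiv0$. On a suitable vertical line, the vector of derivatives returns at arbitrarily large heights to a ball on which $|\Phi_N|$ is bounded below. There the term with $k=N$ dominates.

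\section{Proofs of main results}

\subsection{Main Lemmas}

We use Bagchi's random model \cite{Bag}. Let $X=(X_p)$ be independent variables, indexed by the primes and uniformly distributed on the unit circle. For any sequence $z=(z_p)$, let $z(n)$ be the completely multiplicative function with $z(p)=z_p$, and put
\[
 F(s,z)=\sum_na(n)z(n)n^{-s}.
\]
Under \eqref{R}, $F(\cdot,X)$ is a random analytic function on $U=\{\Re(s)>\frac12\}$; see subsection \ref{prelim}. Let $\cS$ be the support of its law, for the topology of locally uniform convergence. The set $\cS$ is invariant under vertical translations, because $(X_pp^{-it})$ has the same law as $X$. The first lemma is standard.

\begin{lem}\label{transfer}
Assume \eqref{R}. If $F$ is continuable then $\sigma_F<1$. Let $K$ be a compact subset of $1<\Re(s)<\frac32$, or of $\sigma_F<\Re(s)<\frac32$ if $F$ is continuable. Then for all $g\in\cS$, $m\ge0$ and $\varepsilon>0$, the inequality \eqref{approx} holds with $f_j=g^{(j)}$ for a positive proportion of $t$.
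\end{lem}

The next two lemmas replace the rearrangement theorem of the classical proofs. Each lets us prescribe one quantity while keeping others almost fixed. To prove them we deform $X$ until $F$ becomes large, and use Harnack's inequality to show that no disc of values can be avoided on the way.

\begin{lem}\label{value}
Assume \eqref{R}, and that the abscissa of uniform convergence is $1$. Let $\frac12<\Re(s_0)<1$, and let $K$ be a compact subset of $\Re(s)>\Re(s_0)$. For all $g\in\cS$, $w\in\C$ and $\tau>0$ there is an $h\in\cS$ with
\[
 |h(s_0)-w|<\tau,\qquad \max_{s\in K}|h(s)-g(s)|<\tau.
\]
\end{lem}

\begin{lem}\label{deriv}
Assume \eqref{P}, and let $\frac12<\sigma_0\le1$ and $m\ge0$. For all $g\in\cS$, $w\in\C$ and $\tau>0$ there is an $h\in\cS$ with
\[
 |h^{(m)}(\sigma_0)-w|<\tau,\qquad |h^{(j)}(\sigma_0)-g^{(j)}(\sigma_0)|<\tau\quad(0\le j<m).
\]
\end{lem}

The last lemma is pure function theory.

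\begin{lem}\label{local}
Let $g_\nu$ be analytic on a fixed disc with centre $s_0$. Suppose that $g_\nu(s_0)\to\infty$, while $g_\nu\to0$ locally uniformly on the half-disc where $\Re(s)>\Re(s_0)$. Let $m\ge0$, $w\in\C$ and $\tau>0$. For all large $\nu$ there is a point $s$ with $|s-s_0|<\tau$ and
\[
 |g_\nu^{(m)}(s)-w|<\tau,\qquad |g_\nu^{(j)}(s)|<\tau\quad(0\le j<m).
\]
\end{lem}

\subsection{Proof of Theorem \ref{T1}}

Let $\frac12<\sigma_0\le1$. Start with any element of $\cS$, and apply Lemma \ref{deriv} to the derivatives of order $0,1,\dots,m$ in turn. This gives $g\in\cS$ with $|g^{(j)}(\sigma_0)-w_j|<\varepsilon/2$ for $j\le m$. By continuity these inequalities persist for $\sigma$ near $\sigma_0$. Both assertions now follow from Lemma \ref{transfer}, the first by taking $\sigma_0=1$. \qed

\subsection{Proof of Theorem \ref{T2}}

By Mergelyan's theorem we may assume that $f$ is a polynomial, of degree at most $m$ say. Put $J=2m+2$, and let $B$ be a large constant. For small $\eta>0$ and $1\le j\le J$, let $\mathcal P_j$ be the set of primes with $B^{j-1}<\eta\log p\le B^j$. Let $\Omega_j(n)$ count the prime factors of $n$ in $\mathcal P_j$, with multiplicity. Define
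\[
 \Phi_\eta(x,s)=\eta\sum_na(n)\exp\Bigl(i\sum_jx_j\Omega_j(n)\Bigr)n^{-1-\eta s}
 \qquad(\Re(s)>0,\ |\operatorname{Im}x_j|<1).
\]
The sums $\sum_{p\in\mathcal P_j}1/p$ are bounded. By \eqref{P} and the Cauchy--Schwarz inequality, the analytic functions $\Phi_\eta$ are therefore locally uniformly bounded as $\eta\to0$. Let $\Phi$ be any limit along a subsequence, and put $\phi_j(s)=\partial_{x_j}\Phi(0,s)$.

\emph{The functions $\phi_j$ are linearly independent over $\C$.} We use the Tur\'an--Kubilius argument. Let $s>0$, and give $n$ the probability $n^{-1-\eta s}/\zeta(1+\eta s)$. The exponents of the primes in $n$ are then independent. By Mertens' theorem, the mean and the variance of $\Omega_j$ both tend to
\[
 \mu_j(s)=\int_{B^{j-1}}^{B^j}e^{-sv}\,\frac{dv}v.
\]
Hence \eqref{P} and the Cauchy--Schwarz inequality give
\[
 s\phi_j(s)=ic\,\mu_j(s)+O\bigl(\mu_j(s)^{1/2}\bigr),
\]
with a constant independent of $s$ and $B$. Now $\mu_j(B^{-k})$ is $\log B+O(1)$ for $j\le k$, and is $O(1)$ for $j>k$. So the matrix $\bigl(B^{-k}\phi_j(B^{-k})/(ic\log B)\bigr)_{j,k\le J}$ differs from a triangular matrix of ones by $O((\log B)^{-1/2})$. We fix $B$ so large that it must be invertible.

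\emph{For some $s$, the real-linear map}
\[
 \R^J\to\C^{m+1},\qquad x\mapsto\Bigl(\sum_jx_j\phi_j^{(k)}(s)\Bigr)_{0\le k\le m}
\]
\emph{is invertible.} Put $\tilde\phi_j(s)=\overline{\phi_j(\bar s)}$. Let $W(s,s')$ be the $J\times J$ determinant with rows $(\phi_j^{(k)}(s))_j$ and $(\tilde\phi_j^{(k)}(s'))_j$ for $0\le k\le m$. We need $W(s,\bar s)\not\equiv0$, and by analyticity it suffices to show that $W\not\equiv0$. Choose $s$ where the Wronskian of $\phi_1,\dots,\phi_{m+1}$ is non-zero. Column operations make the last $m+1$ entries of the first $m+1$ rows vanish. Then $W(s,s')$ is a non-zero multiple of the Wronskian of $m+1$ linearly independent combinations of the $\tilde\phi_j(s')$, and so it does not vanish identically.

This holds for every limit $\Phi$. By Montel's theorem, for all small $\eta$ we can therefore choose $\xi_\eta$ in a fixed compact subset of $\Re(s)>0$ such that the map
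\[
 x\mapsto\bigl(\partial_s^k\Phi_\eta(x,\xi_\eta)-\partial_s^k\Phi_\eta(0,\xi_\eta)\bigr)_{0\le k\le m},\qquad x\in\R^J,
\]
has a differential at $0$ with uniformly bounded inverse. Its second derivatives are uniformly bounded near $0$. By the inverse function theorem it attains every $v$ in a fixed ball about $0$, at a point $x\ll|v|$.

Let $\kappa>0$ be small and fixed. For small $\delta$, take $\eta=\delta/\kappa$ and $v_k=\eta\kappa^{-k}f^{(k)}(0)$. Then $x\ll\eta\kappa^{-m}$, so that
\[
 \Psi(s)=\eta^{-1}\bigl(\Phi_\eta(x,s)-\Phi_\eta(0,s)\bigr)\ll\kappa^{-m}
\]
on a disc of fixed radius about $\xi_\eta$. Taylor's formula gives $\Psi(\xi_\eta+\kappa s)=f(s)+O(\kappa)$ on $K$, and we choose $\kappa$ so that the error is less than $\varepsilon/2$. With $s_\delta=1+\eta\xi_\eta$ we have
\[
 \Psi(\xi_\eta+\kappa s)=F(s_\delta+\delta s,z)-F(s_\delta+\delta s),
\]
where $z_p=e^{ix_j}$ for $p\in\mathcal P_j$ and $z_p=1$ otherwise. The series converge absolutely on $s_\delta+\delta K$. By the Kronecker--Weyl theorem, $p^{-it}$ is close to $z_p$ for any given finite set of primes for a positive proportion of $t$. The theorem follows. \qed

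\subsection{Proof of Theorem \ref{T3}}

For a finite set with distinct real parts, apply Lemma \ref{value} to the points from right to left, and then use Lemma \ref{transfer}.

For the other assertions we prove the following claim. \emph{Given open discs $U_1,\dots,U_r$ in the strip and open polydiscs $W_1,\dots,W_r$ in $\C^{m+1}$, there are $g\in\cS$ and $s_k\in U_k$ with $(g(s_k),\dots,g^{(m)}(s_k))\in W_k$ for all $k$.}

After shrinking and renumbering the discs, we may assume that $U_k$ lies strictly to the left of $U_{k-1}$. Suppose that $g\in\cS$ meets the conditions at $s_1,\dots,s_{k-1}$, and meets the conditions on the derivatives of order less than $j$ at some $s_k\in U_k$. Lemma \ref{value} gives $g_\nu\in\cS$ with $g_\nu(s_k)\to\infty$ and $g_\nu\to g$ locally uniformly on $\Re(s)>\Re(s_k)$. Apply Lemma \ref{local} to $g_\nu-g$, with $j$ in place of $m$. For large $\nu$ we obtain a point near $s_k$ at which $g_\nu$ also meets the condition on the $j$th derivative. The earlier conditions are open, and they are preserved. The claim follows by induction.

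Let $P_0,\dots,P_m$ be polynomials in $s$ and $\bar s$ over $\mathbb Q(i)$, and let $N\ge1$. Consider the compact sets $K$ in the strip for which some $g\in\cS$ satisfies $|g^{(j)}-P_j|<1/N$ on $K$ for all $j\le m$. They form an open family. This family is dense, by the claim and the density of finite sets. A generic $K$ lies in all of these countably many families. For such $K$, the Stone--Weierstrass theorem and Lemma \ref{transfer} give \eqref{approx}.

The same argument applies to the sets $K=\{\sigma\}$. Here we use the claim with $r=1$ and the invariance of $\cS$ under vertical translations. \qed

\section{Proofs of Lemmas}

\subsection{A mean square inequality}\label{prelim}

We need a variant of Littlewood's subordination principle whose constants can be multiplied over many primes.

\begin{lem}\label{ms}
For each prime $p$, let $Z_p$ be a function on the closed unit disc of one of the following types.
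\begin{enumerate}
\item[(i)] $Z_p(z)=\rho z$ with $|\rho|\le1$. Put $\Lambda_p=1$.
\item[(ii)] $Z_p$ is a constant of modulus less than $1$. Put $\Lambda_p=(1-|Z_p|^2)^{-1}$.
\item[(iii)] $Z_p$ is analytic and $|Z_p|\le\rho_p\le\frac12$. Put $\Lambda_p=1+|Z_p(0)|^2/(1-2\rho_p^2)$.
\end{enumerate}
If $Z(n)$ is completely multiplicative with $Z(p)=Z_p(X_p)$, then
\[
 \E\Bigl|\sum_{n\le x}c(n)Z(n)\Bigr|^2\le\prod_{p\le x}\Lambda_p\,\sum_{n\le x}|c(n)|^2.
\]
\end{lem}

\begin{proof}
Norms of Hilbert space operators multiply under tensor products. So it suffices to show that $\|f\circ Z_p\|_2^2\le\Lambda_p\|f\|_2^2$ for polynomials $f$, with norms taken on the unit circle. This is clear for (i) and (ii). In case (iii), put $N=\|f-f(0)\|_2$ and $\gamma=\rho_p^2/(1-\rho_p^2)$. The variance of $f\circ Z_p$ is at most $\sup|f\circ Z_p-f(0)|^2\le\gamma N^2$. Its mean is $f(Z_p(0))$, and
\[
 |f(Z_p(0))|^2\le\Bigl(|f(0)|+\frac{|Z_p(0)|N}{\sqrt{1-\rho_p^2}}\Bigr)^2\le\Lambda_p\bigl(|f(0)|^2+(1-\gamma)N^2\bigr)
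\]
by the Cauchy--Schwarz inequality. Add the two estimates.
\end{proof}

We shall often pass from a mean square bound at each point of a complex domain to a bound for the maximum over a compact subset. This is justified by Cauchy's formula.

Assume \eqref{R}. Given $Y$, take $z_p=X_p$ for $p>Y$, and let $s$ and $(z_p)_{p\le Y}$ vary in the domain
\[
 \Re(s)>\tfrac12,\qquad |z_p|<p^{\Re(s)-1/2}.
\]
Apply Lemma \ref{ms} with $c(n)=a(n)n^{-\sigma'}$ and $\sigma'>\frac12$ close to $\frac12$. It shows that the partial sums of $F(s,z)$ converge in mean square, locally uniformly on this domain. A subsequence converges almost surely for all $Y$ at once, and we use it to define $F(s,z)$ as an analytic function on each of these domains.

For any fixed rotation of finitely many of the $X_p$, the resulting function lies in $\cS$ almost surely. Take a countable dense set of rotations and use continuity. It follows that, almost surely,
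\begin{equation}\label{inS}
 F(\cdot,z)\in\cS\quad\text{whenever all $|z_p|=1$ and $z_p=X_p$ for all large $p$.}
\end{equation}

\subsection{Proof of Lemma \ref{transfer}}

Put $F_N(s)=\sum a(n)e^{-n/N}n^{-s}$. Let $\alpha>1$, or let $\alpha>\alpha_0$ if $F$ is continuable, and suppose that there is no pole on $\Re(s)=\alpha$. For $s$ in a compact subset of $\alpha<\Re(s)<\alpha+1$ and large $|t|$, Mellin inversion gives
\begin{multline}\label{mellin}
 F_N(s+it)-F(s+it)\\=\frac1{2\pi}\int_{\R}F(\alpha+it+iv)\Gamma(\alpha+iv-s)N^{\alpha+iv-s}\,dv+O(Ne^{-|t|}).
\end{multline}

Suppose that $F$ is continuable, and take $\alpha<1$ and $N=T^B$ with $B$ large. Then $F=F_N+O(1)$ for $\frac{1+\alpha}2\le\sigma\le1$ and $T\le|t|\le2T$. By the mean value theorem for Dirichlet series \cite{MV}, the integral of $|F_N(\sigma+it)|^2$ over this range of $t$ is $\ll T+N^{2-2\sigma+\varepsilon}$. This is $\ll T$ when $\sigma$ is close to $1$, so $\sigma_F<1$.

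Now let $K'$ be a small compact neighbourhood of $K$. Choose $\alpha$ to the left of $K'$, with $\alpha>1$ or $\alpha>\sigma_F$ as appropriate. Then \eqref{mellin} shows that
\[
 \lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_{t_0}^T\max_{s\in K'}|F_N(s+it)-F(s+it)|\,dt=0
\]
for a suitable $t_0$. By the Kronecker--Weyl theorem, $F_N(\cdot+it)$ converges in distribution to $F_N(\cdot,X)$ as $T\to\infty$. The latter converges in mean square to $F(\cdot,X)$ as $N\to\infty$. Hence $F(\cdot+it)$ converges in distribution to $F(\cdot,X)$ in $C(K')$. Every neighbourhood of $g$ has positive probability, so the portmanteau theorem and Cauchy's estimates complete the proof. \qed

\subsection{Deformations}

Fix $\sigma_0\in(\frac12,1]$. A \emph{deformation} consists of numbers $3\le y<Y$ and, for each prime $y<p\le Y$, an integer $1\le k_p\le\log p$ and a complex number $b_p$ with $|b_p|\le\frac12$. Put
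\[
 z_p(\theta,\omega)=\omega^{k_p}\,\frac{X_p+\theta b_p}{1+\theta\bar b_pX_p}\qquad(y<p\le Y),
\]
and $z_p(\theta,\omega)=X_p$ for all other primes. For $y<p\le Y$ this is an analytic function of $X_p$ on the closed unit disc, with value $\omega^{k_p}\theta b_p$ at $0$. Its modulus is at most $|\omega|^{k_p}$ for $0\le\theta\le1$, and at most $7|\omega|^{k_p}$ for complex $|\theta|\le\frac32$.

Let $k(n)$ be the completely additive function with $k(p)=k_p$ for $y<p\le Y$ and $k(p)=0$ otherwise. Write
\[
 G(s,\theta,\omega)=F(s,z(\theta,\omega))=\sum_{d\ge0}G_d(s,\theta)\,\omega^d.
\]
Thus $G_d$ collects the terms with $k(n)=d$, and $G_0=G_0(s)$ does not depend on $\theta$. By \eqref{inS}, we have $G(\cdot,\theta,\omega)\in\cS$ for $0\le\theta\le1$ and $|\omega|=1$.

For every compact $E\subset U$,
\begin{equation}\label{start}
 \max_{s\in E,\,|\omega|\le1}|G(s,0,\omega)-F(s,X)|\to0\quad\text{in probability as }y\to\infty,
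\end{equation}
uniformly in the remaining data. Indeed, the coefficients $(\omega^{k(n)}-1)a(n)$ of the difference vanish for $n\le y$, and are at most $2n^\eta|a(n)|$ in modulus when $|\omega|\le e^\eta$.

Let $\Delta$ be the polydisc of all $u=(u_p)_{p\le y}$ with $|u_p|<p^{\sigma_0-1/2}$. Write $G_d[u]$ for $G_d(\sigma_0,1)$ with $X_p$ replaced by $u_p$ for $p\le y$. Its mean is
\begin{equation}\label{Q}
 Q(u)=\E\,G_d[u]=\sum_{\substack{n\ Y\text{-smooth}\\k(n)=d}}a(n)u(n_1)b(n_2)n^{-\sigma_0},
\end{equation}
where $n=n_1n_2$ and $n_1$ is the $y$-smooth part of $n$. The next lemma turns a single large value of $Q$ into a statement that holds with probability close to $1$.

\begin{lem}\label{large}
Fix $y$, and consider a sequence of deformations with this $y$, together with integers $d$ and numbers $R\to\infty$. Suppose that $\E|G_d[u]|^2\le R^{2+o(1)}$ locally uniformly on $\Delta$, and that $\max_E|Q|\ge R^{1-o(1)}$ for some fixed compact $E\subset\Delta$. Then
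\[
 V:=\frac{\log(1+|G_d(\sigma_0,1)|)}{\log R}\to1\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
The functions $q=\log|Q|/\log R$ are plurisubharmonic on $\Delta$. They are at most $1+o(1)$ on compact sets, and $\max_Eq\to1$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function. The limit is at most $1$ and takes the value $1$ on $E$. By the maximum principle, $q\to1$ in $L^1_{\rm loc}$.

The mean of $q$ over a torus increases with each radius. So its mean over the unit torus is at least its mean over the unit polydisc, which is $1-o(1)$. The sub-mean value inequality in the variables $X_p$ with $p>y$, applied to partial sums, gives
\[
 \E\log(1+|G_d[u]|)\ge\log|Q(u)|.
\]
Averaging over the unit torus, we get $\E V\ge1-o(1)$. On the other hand $\E R^V\le R^{1+o(1)}$, so by concavity
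\[
 \E\max(V-1,0)\le\frac{\log(1+\E R^{V-1})}{\log R}\to0.
\]
Hence $\E|V-1|\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{value}}

By vertical invariance we may take $s_0=\sigma_0$ real. Choose $\kappa>0$ such that $\sigma_0+\kappa<1$ and $K$ lies in $\Re(s)>\sigma_0+4\kappa$. For large $y$ we use the deformations with
\[
 k_p=\lfloor\log p\rfloor,\qquad b_p=\chi_p\,p^{\sigma_0-1}e^{\kappa k_p},\qquad|\chi_p|\le1.
\]

\emph{The effect on $K$ is small.} Let $\Re(s)\ge\sigma_0+4\kappa$, $|\theta|\le\frac32$ and $|\omega|\le e^\kappa$. Apply Lemma \ref{ms} with $Z_p=p^{1/2+\kappa-s}z_p(\theta,\omega)$. For $y<p\le Y$ we have $|Z_p|\le7p^{1/2-\sigma_0}\le\frac12$ and $|Z_p(0)|\le\frac32p^{-1/2-\kappa}$. Therefore
\[
 \E|G(s,\theta,\omega)-G_0(s)|^2\ll\sum_{n>y}|a(n)|^2n^{-1-2\kappa}.
\]
As $y\to\infty$, it follows that $G-G_0\to0$ in probability, uniformly for $s\in K$, $0\le\theta\le1$ and $|\omega|\le1$, and uniformly in $Y$ and $\chi$.

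The event that $|F(s,X)-g(s)|<\tau$ on $K\cup\{\sigma_0\}$ has some probability $\pi_0>0$. Using \eqref{start}, we can fix $y$ so large that, for every $Y$ and $\chi$, the following hold with probability at least $\pi_0/2$:
\begin{equation}\label{good}
 \max_{s\in K}|G(s,\theta,\omega)-g(s)|<3\tau,\qquad|G(\sigma_0,0,\omega)-g(\sigma_0)|<2\tau
\end{equation}
for all $0\le\theta\le1$ and $|\omega|\le1$.

\emph{The effect at $\sigma_0$ can be made large.} We check the hypotheses of Lemma \ref{large} with $R=e^{\kappa d}$. Let $\eta>0$ be small and $|\omega|=e^{-\kappa-2\eta}$. Apply Lemma \ref{ms} with $Z_p=p^{1/2+\eta-\sigma_0}z_p(1,\omega)$ for $p>y$, and with the constants $Z_p=p^{1/2+\eta-\sigma_0}u_p$ for $p\le y$. Since $|Z_p(0)|\ll p^{-1/2-\eta}$, we get
\[
 \E|G_d[u]|^2\ll_\eta e^{2(\kappa+2\eta)d},
\]
uniformly in $Y$, $\chi$ and in $u$ in a given compact subset of $\Delta$. This is the first hypothesis.

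Let $E$ be the set where $|u_p|\le p^{\sigma_0-3/4}$ for all $p\le y$. By \eqref{Q}, $Q(u)=e^{\kappa d}S_d$, where
\[
 S_d=\sum_{\substack{n\ Y\text{-smooth}\\k(n)=d}}a(n)\,\frac{u(n_1)}{n_1^{\sigma_0}}\,\frac{\chi(n_2)}{n_2}.
\]
For each $d$ this is bounded uniformly in $Y$, $\chi$ and $u\in E$, because $n_2\le e^{2d}$. Suppose that $S_d\ll e^{-\eta d}$ uniformly, for some $0<\eta<1$. Given $s$ with $\Re(s)\ge1-\eta/4$, take $u_p=p^{\sigma_0-s}$ and $\chi_p=p^{1-s}e^{-\eta k_p/2}$. Then $u\in E$ and $|\chi_p|\le1$, so
\[
 \sum_{n\ Y\text{-smooth}}a(n)n^{-s}=\sum_{d\ge0}e^{\eta d/2}S_d\ll1.
\]
By Vitali's theorem, $F$ then extends to a bounded analytic function on $\Re(s)>1-\eta/4$. By Bohr's theorem \cite{Bo}, the series converges uniformly on every smaller half-plane, contrary to our assumption.

So there is a sequence with $d\to\infty$ along which $\max_E|S_d|\ge e^{-o(d)}$. By Lemma \ref{large}, for every sufficiently late member of this sequence we can choose $X$ satisfying \eqref{inS}, \eqref{good} and
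\begin{equation}\label{big}
 |G_d(\sigma_0,1)|>e^{\kappa d/2}.
\end{equation}

\emph{The value $w$ is approached.} Put $f_\theta(\omega)=G(\sigma_0,\theta,\omega)$, and suppose that $|f_\theta(\omega)-w|>4\tau$ for all $0\le\theta\le1$ and $|\omega|=1$. By \eqref{good}, $f_0-w$ has no zero in the closed unit disc. The winding number of $f_\theta-w$ on the circle does not depend on $\theta$, so $f_1-w$ has no zero either. Hence $\log(|f_1-w|/4\tau)$ is a positive harmonic function on the disc. Since $f_1(0)=f_0(0)$, its value at $0$ is bounded in terms of $g$, $w$ and $\tau$.

Harnack's inequality now bounds $f_1$ on the circle $|\omega|=e^{-\kappa/4}$, independently of $d$. Thus $G_d(\sigma_0,1)\ll e^{\kappa d/4}$, which contradicts \eqref{big} for large $d$. Therefore $|f_\theta(\omega)-w|\le4\tau$ for some $\theta$ and some $|\omega|=1$. The function $h=G(\cdot,\theta,\omega)$ proves the lemma, with $5\tau$ in place of $\tau$. \qed

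\subsection{Proof of Lemma \ref{deriv}}

We may assume that $|g^{(m)}(\sigma_0)-w|>5\tau$. Choose $\delta>0$ so that $|g^{(j)}(s)-g^{(j)}(\sigma_0)|<\tau$ for $j\le m$ on the segment $I=\sigma_0+i[-\delta,\delta]$. For large $y$ we use the deformations with
\[
 k_p=1,\qquad b_p=\tfrac12p^{\sigma_0-\beta},\qquad\beta=1+B/\log Y,
\]
where $B$ is a large constant. By \eqref{start} there is a $\pi_0>0$ such that, for all large $y$ and all $Y$, with probability at least $\pi_0$,
\begin{equation}\label{good2}
 |G^{(j)}(s,0,\omega)-g^{(j)}(\sigma_0)|<3\tau\qquad(j\le m,\ s\in I,\ |\omega|\le1).
\end{equation}
Here and below, derivatives are taken with respect to $s$.

\emph{The deformation makes $G$ large.} Fix $y$, let $Y\to\infty$, and put $L=\log\log Y$. By \eqref{P},
\[
 F(\beta)\sim\frac{ce^L}B,\qquad\sum_{n>Y}|a(n)|n^{-\beta}\ll\frac{e^{-B}e^L}B.
\]
For $B$ large, the sum of $a(n)n^{-\beta}$ over the $Y$-smooth $n$ therefore has modulus $\gg e^L$. The terms with $k(n)>1.1L$ contribute at most
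\[
 \Bigl(\sum_n\frac{|a(n)|^2}{n^\beta}\Bigr)^{1/2}\Bigl(\sum_{n\ Y\text{-smooth}}\frac{1.1^{k(n)-1.1L}}n\Bigr)^{1/2}\ll e^{(2.1-1.1\log1.1)L/2}=o(e^L).
\]
So for some $d\le1.1L$, the sum of the terms with $k(n)=d$ has modulus $\gg e^L/L$. Put $R=2^{-d}e^L\ge e^{L/5}$. By \eqref{Q} we have $|Q(u)|\gg R/L$ at the point $u_p=p^{\sigma_0-\beta}$ of the closed unit polydisc.

For the upper bound, let $\sigma'=\frac12+1/\log Y$. Apply Lemma \ref{ms} with $c(n)=a(n)n^{-\sigma'}$ and $Z_p=p^{\sigma'-\sigma_0}z_p(1,2)$, with $u_p$ in place of $X_p$ for $p\le y$. For $y<p\le Y$ we have $|Z_p(0)|\le p^{\sigma'-1}$, and we may take $\rho_p=2ep^{1/2-\sigma_0}$. Hence
\[
 \prod_p\Lambda_p\ll\exp\Bigl(\sum_{p\le Y}p^{2\sigma'-2}\bigl(1+O(p^{1-2\sigma_0})\bigr)\Bigr)\ll e^L.
\]
Also $\sum|c(n)|^2\ll e^L$. Restricting to $k(n)=d$ gives $\E|G_d[u]|^2\ll R^2$, locally uniformly on $\Delta$. Lemma \ref{large} and Cauchy's estimate now show that, with probability tending to $1$,
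\begin{equation}\label{big2}
 \max_{|\omega|=0.9}|G(\sigma_0,1,\omega)|\ge0.9^dR^{1-o(1)}\ge e^{L/10}.
\end{equation}

\emph{Local averages are small.} Let $\psi$ be a smooth probability density supported in $[-1,1]$. Put $\lambda=(3/2)^{1/(m+4)}$ and $\kappa_d=\kappa\lambda^{-d}$, where $0<\kappa\le\min(\delta,\frac14)$. For $d\ge1$ let
\[
 A_d=\max_{j<m}\ \max_{0\le\theta\le1}\ \max_{s\in I}\Bigl|\int G_d^{(j)}(s+i\kappa_dv,\theta)\psi(v)\,dv\Bigr|,
\]
with $A_d=0$ if $m=0$. The integral is obtained from the series for $G_d$ by multiplying the $n$th term by a factor
\[
 \ll(\log n)^j(\kappa_d\log n)^{-m-4},
\]
and only $n>y$ occur.

Consider the terms with $x<n\le x^2$, for $j\le m$ and $|\theta|\le\frac32$. Apply Lemma \ref{ms} with $Z_p=p^{1/2-s}z_p(\theta,2)$. Here $|Z_p(0)|\le\frac32p^{-1/2}$, so $\prod_{p\le x^2}\Lambda_p\ll(\log x)^{9/2}$. Since $\sum_{n\le x^2}|a(n)|^2/n\ll\log x$, these terms have $L^2$ norm
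\[
 \ll2^{-d}(\log x)^{11/4+m}(\kappa_d\log x)^{-m-4}\ll(3/4)^d\kappa^{-m-4}/\log x.
\]
Sum this over $x=y,y^2,y^4,\dots$. The maximum over $\theta$ is handled by Cauchy's formula. The maximum over $s$ is handled by $\max_I|f|\ll_\delta\int_I(|f|+|f'|)$, which is why we included $j=m$. We obtain, uniformly in $Y$,
\begin{equation}\label{avg}
 \E\sum_{d\ge1}A_d\ll\kappa^{-m-4}/\log y.
\end{equation}

\emph{We stop at the first contact.} Suppose that $X$ satisfies \eqref{good2}. Let $\theta^*\in[0,1]$ be maximal such that
\[
 |G^{(m)}(s,\theta,\omega)-w|\ge\tau\qquad(0\le\theta\le\theta^*,\ s\in I,\ |\omega|\le1).
\]
For each $s\in I$, the function $\log(|G^{(m)}(s,\theta^*,\omega)-w|/\tau)$ is harmonic and non-negative in $\omega$. Its value at $\omega=0$ is bounded by \eqref{good2}. Harnack's inequality and Cauchy's estimate on $|\omega|=\lambda^{-1/2}$ give
\[
 N_{d,m}\le M\lambda^{d/2},\qquad\text{where}\quad N_{d,j}=\max_{s\in I}|G_d^{(j)}(s,\theta^*)|.
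\]
The constant $M$ depends only on $g$, $w$, $\tau$, $m$ and $\sigma_0$.

Every point of $I$ lies in a subsegment of length $2\kappa_d$. Comparing with the average over that subsegment, we get $N_{d,j}\le A_d+2\kappa_dN_{d,j+1}$ for $j<m$. Hence
\[
 N_{d,j}\le2A_d+2\kappa M\lambda^{-d/2}\qquad(j<m,\ d\ge1).
\]

We now fix the parameters. First choose $\kappa$ so that $\sum_d2\kappa M\lambda^{-d/2}<\tau$. Next, by \eqref{avg}, choose $y$ so that $\sum_dA_d<\tau$ with probability at least $1-\pi_0/2$. For every large $Y$ there is then an $X$ satisfying this inequality together with \eqref{inS}, \eqref{good2} and \eqref{big2}. For this $X$,
\begin{equation}\label{lower}
 |G^{(j)}(s,\theta^*,\omega)-g^{(j)}(\sigma_0)|<6\tau\qquad(j<m,\ s\in I,\ |\omega|\le1).
\end{equation}

If $\theta^*=1$, then $G(\sigma_0,1,\omega)$ is bounded on $|\omega|=0.9$ independently of $Y$. This follows from \eqref{lower} if $m\ge1$, and from Harnack's inequality if $m=0$. It contradicts \eqref{big2} for large $Y$.

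So $\theta^*<1$, and $|G^{(m)}(\sigma_0+it,\theta^*,\omega)-w|=\tau$ for some $|t|\le\delta$ and $|\omega|\le1$. By the minimum modulus principle we may take $|\omega|=1$. Then $h(s)=G(s+it,\theta^*,\omega)$ belongs to $\cS$ and proves the lemma, with $6\tau$ in place of $\tau$. \qed

\subsection{Proof of Lemma \ref{local}}

We may assume that $s_0=0$ and, after a small change of $w$ and $\tau$, that $M=|w|>0$. Let $2c_0>0$ be the proportion of the circle $|z|=M$ that lies within $\tau$ of $w$. We shall choose $\rho<\min(\tau,\frac14)$ small, then $\delta<\min(\rho,M)$ small, and then $\nu$ large. Write $g=g_\nu$.

For large $\nu$ we have $|g^{(j)}(\delta)|\le\delta$ for all $j\le m$. Since $g_\nu(0)\to\infty$, Taylor's formula also gives $|g^{(m)}|>M$ at some point of $[0,\delta]$. Let $D$ be the component containing $\delta$ of
\[
 \{s:|s|<\rho,\ |g^{(m)}(s)|<M\}.
\]
It is simply connected by the maximum principle, and its boundary comes within $\delta$ of the point $\delta$. Let $\varphi$ map the unit disc conformally onto $D$, with $\varphi(0)=\delta$. Koebe's theorem gives $|\varphi'(0)|\le4\delta$.

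Normalized univalent functions are uniformly bounded in $H^{1/3}$ \cite[Theorem 3.16]{Du}. Hence the boundary values of $\varphi$ have modulus $\rho$ only on a set of normalized measure $O((\delta/\rho)^{1/3})$. Almost everywhere else, $|g^{(m)}\circ\varphi|=M$. Moreover, for each $k\ge1$ the mean of $(g^{(m)}\circ\varphi)^k$ over the circle is $g^{(m)}(\delta)^k$, which tends to $0$ with $\delta$. So as $\delta\to0$, the distribution of the boundary values of $g^{(m)}\circ\varphi$ tends to the uniform measure on $|z|=M$. For small $\delta$ we conclude that $|g^{(m)}\circ\varphi-w|<\tau$ on a set of measure at least $c_0$.

It remains to control the lower derivatives. We use the Littlewood--Paley identity
\[
 \|f-f(0)\|_2^2=\frac2\pi\iint_{|z|<1}|f'(z)|^2\log\frac1{|z|}\,dx\,dy.
\]
With $f=g^{(j+1)}\circ\varphi$ we have $(g^{(j)}\circ\varphi)'=(f\varphi)'-f'\varphi$. Since $|\varphi|\le\rho$, the identity gives
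\[
 \|g^{(j)}\circ\varphi\|_2\le\delta+2\rho\,\|g^{(j+1)}\circ\varphi\|_2\qquad(j<m).
\]
By downward induction, $\|g^{(j)}\circ\varphi\|_2\le2\rho(1+M)$ for $j<m$. Choose $\rho$ so that $4m\rho^2(1+M)^2/\tau^2<c_0$. By Chebyshev's inequality, some boundary value $s$ of $\varphi$ satisfies all the required inequalities. \qed

\section{Final discussion}

We end with three remarks.
\begin{enumerate}
\item We have not proved the Linnik--Ibragimov conjecture on discs. Theorem \ref{T3} gives no information about compact sets with interior. Its conclusion fails on such sets for $\zeta$, which cannot approximate a function with an isolated zero for a positive proportion of $t$. We also leave open whether the exceptional lines in Theorem \ref{T3} can occur, and whether the term $F(s_\delta+\delta s)$ in Theorem \ref{T2} can always be replaced by a constant. If $F$ is meromorphic at $s=1$, this term can be replaced by the polar part $c/(s_\delta-1+\delta s)$ plus a constant.

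\item In Theorem \ref{T3}, the abscissa of uniform convergence cannot be replaced by that of absolute convergence. This is shown by Toeplitz's classical construction. For each $k$, take two disjoint sets of $\gg2^k/k$ primes in $(2^k,2^{k+1}]$, of equal size, and let the coefficients $a(pq)$ form a discrete Fourier matrix. The resulting series has bounded coefficients and abscissa of absolute convergence $1$. But it extends to a bounded function on every half-plane $\Re(s)\ge\sigma>\frac34$.

\item In the half-plane $\Re(s)>1$, the passage from the model to $F$ uses only the equidistribution of $(p^{-it})$ for finitely many primes. So Theorem \ref{T2} and the first assertion of Theorem \ref{T1} also hold in the family aspect, with $n^{-it}$ replaced by $\chi(n)$, for a positive proportion of the Dirichlet characters $\chi$ to a large prime modulus.
\end{enumerate}

\end{document}
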